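\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{$\Leb(M_\delta\setminus L)=O(\delta^c)$ beyond $3.334385$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lagrange and Markov spectra $L\subset M$ reach Hausdorff dimension one at $t_1=3.334384\dots$. We prove that, on every half-line beyond this transition, the $\delta$-neighborhood of $M$ exceeds $L$ by a set of Lebesgue measure $O(\delta^c)$.

As a consequence, the lengths of the gaps of both spectra are summable to a power $s<1$ away from the transition, while this fails near $t_1$. Also, beyond the transition, all points of $M$ outside a set of Hausdorff dimension smaller than one are Lebesgue density points of $L$.
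\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the main results}
The \emph{Lagrange spectrum} $L$ is the set of finite values of $\limsup_{q\to\infty}(q\|q\alpha\|)^{-1}$ for irrational $\alpha$. The \emph{Markov spectrum} $M$ is the set of finite values of $(\inf_{\mathbb Z^2\setminus\{0\}}|Q|)^{-1}$ for real binary quadratic forms $Q$ of discriminant one. Both sets are closed, and $L\subset M$. They are discrete below $3$ (Markov), and they contain the half-line starting at $c_F=4.5278\dots$ (Hall, Freiman). We refer to \cite{CF} for these facts.

Matheus and Moreira proved that $M\setminus L$ has positive Hausdorff dimension \cite{MM1}, and then that this dimension is smaller than one \cite{MM2}. The bounds $0.593<HD(M\setminus L)<0.7965$ were obtained in \cite{JMM,MMPV}.

Moreira \cite{Mo} showed that $L\cap(-\infty,t)$ and $M\cap(-\infty,t)$ both have dimension $d(t)=\min\{1,2D(t)\}$, where $D$ is a continuous non-decreasing function recalled in \S\ref{ss.GC}. Let
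$$t_1:=\min\{t:D(t)=1/2\},\qquad t_*:=\max\{t:D(t)=1/2\}.$$
The computation of Matheus, Moreira, Pollicott and Vytnova \cite[\S2]{MMPV} produces Cantor sets of dimensions on both sides of $1/2$. It shows that both numbers are $3.334384\dots$.

Below $t_1$, the function $d$ controls the size of the spectra at small scales. Above $t_*$ it is constant, and the geometry is much more mixed. Yamada \cite{Y} found intervals in $L$ between $4.511$ and $c_F$. Erazo, Matheus and Moreira \cite{EMM} showed that the boundary of $L$ has positive dimension near $4.08$, near $4.5213$ and just below $c_F$. Our main theorem gives a quantitative description valid on the whole region above $t_*$.

\begin{theorem}\label{t.A}
Let $a>t_*$, and let $M_\delta$ be the $\delta$-neighborhood of $M\cap[a,\infty)$. There are $C>0$ and $0<c<1$, depending on $a$, such that
$$\Leb(M_\delta\setminus L)\leq C\delta^c\qquad\text{for all }0<\delta<1.$$
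\end{theorem}

A \emph{gap} of a closed set is a bounded component of its complement. Given a compact interval $I$, let $s_L(I)$ be the infimum of all $s>0$ such that $\sum|U|^s<\infty$, the sum running over the gaps $U\subset I$ of $L$. Define $s_M(I)$ in the same way. These exponents locate the transition.

\begin{corollary}\label{c.gaps}
For $a>t_*$, each of $L$ and $M$ has $O(\delta^{-(1-c)})$ gaps of length at least $\delta$ in $[a,\infty)$. Moreover:
\begin{itemize}
\item if $I\cap[t_1,t_*]=\emptyset$, then $s_L(I)<1$ and $s_M(I)<1$;
\item if $t_1$ is an interior point of $I$, then $s_L(I)=s_M(I)=1$.
\end{itemize}
In particular, the estimate in Theorem \ref{t.A} is false for every $a<t_1$.
\end{corollary}

Above the transition, we can also replace $L$ by the set of its density points in the inequality $HD(M\setminus L)<1$.

\begin{corollary}\label{c.density}
For $a>t_*$, the points of $M\cap[a,\infty)$ which are not Lebesgue density points of $L$ form a set of Hausdorff dimension at most $1-c$.
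\end{corollary}

\begin{remark}
The constant $c$ given by the proof is extremely small. We do not determine $HD(M\setminus L)$, and we do not construct intervals in $L$. Moreira's question \cite{Mo} on the monotonicity of the local dimension of $L$ is not settled either: Corollary \ref{c.density} only confines the possible exceptions in $[a,\infty)$ to a set of dimension smaller than one.
\end{remark}

The proof rests on an alternative which holds at every place and every scale. Either the sequences realizing nearby Markov values have few continuations, or $L$ contains a sum of two Gauss--Cantor sets of comparable size. Each such sum carries a regular density, and a stopping time argument turns this regularity into Theorem \ref{t.A}.

Several ideas come from earlier work. Squeezing a harmless continuation between two admissible ones, and counting the sequences for which this is impossible, is due to Matheus and Moreira \cite{MM2}. We need it at a finite scale and on both sides at once, and we obtain this from a monotonicity property of $\lambda_0-\lambda_j$. The $L^1$ estimate of Section \ref{s.conv} is of the kind used by Algom, Rodriguez Hertz and Wang \cite{ARW} and by Jin and Sahlsten \cite{JS} to prove absolute continuity of convolutions and projections. We give a direct proof with the uniformity required here, based on Kaufman's averaging argument \cite{K}. The last step is modelled on mean porosity \cite{KR}.

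\subsection{Organization of the article}
Section \ref{s.prelim} fixes the notation. Section \ref{s.sums} proves the alternative just described, and Section \ref{s.conv} proves the regularity of the densities. Theorem \ref{t.A} and its corollaries are deduced in Section \ref{s.proof}. Appendix \ref{a.bilinear} contains a standard bilinear estimate.

\section{Some preliminaries}\label{s.prelim}

\subsection{Continued fractions}
For a word $w=(a_1,\dots,a_n)$ with transpose $w^T$, write $[0;w]=p(w)/q(w)$ in lowest terms and put $r(w)=[0;w^T]$. Then $q(w^T)=q(w)$ and
\begin{equation}\label{e.F}
F_w(x):=[0;a_1,\dots,a_n+x]=[0;w]+\frac{(-1)^nx}{q(w)^2(1+r(w)x)},
\end{equation}
\begin{equation}\label{e.q}
q(wv)=q(w)\big(q(v)+r(w)p(v)\big)=q(w)q(v)\big(1+r(w)[0;v]\big).
\end{equation}
In particular, the length of $F_w([0,1])$ is between $q(w)^{-2}/2$ and $q(w)^{-2}$. We order infinite words $x$ by the value of $[x_1;x_2,\dots]$.

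\subsection{Perron's description}
For $\theta\in(\mathbb N^*)^{\mathbb Z}$, let
$$\lambda_j(\theta)=[\theta_j;\theta_{j+1},\dots]+[0;\theta_{j-1},\theta_{j-2},\dots],\qquad m(\theta)=\sup_j\lambda_j(\theta).$$
We call $\theta$ \emph{centered} if $m(\theta)=\lambda_0(\theta)$. We use three facts from \cite{CF}. The set $M$ consists of the values $m(\theta)$ of centered sequences. If $\theta$ is periodic, then $m(\theta)\in L$. If $m(\theta)<\sqrt{13}$, then $\theta\in\{1,2\}^{\mathbb Z}$.

\subsection{Gauss--Cantor sets}\label{ss.GC}
An \emph{alphabet} is a finite set $B$ of words, none of which is a prefix of another. We write $B^{\mathbb N}$ and $B^{\mathbb Z}$ for the sets of one-sided and two-sided concatenations, and $K(B)=\{[0;\gamma]:\gamma\in B^{\mathbb N}\}$. For $E_A=K(\{1,\dots,A\})$ one has \cite{H,J}
$$HD(E_3)=0.70566\dots,\qquad HD(E_4)=0.78894\dots.$$
The sum of $q(v)^{-2s}$ over all words $v$ in $1,\dots,A$ converges for $s>HD(E_A)$.

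The number $D(t)$ is the box dimension of $K_t=\{[0;\theta_1,\theta_2,\dots]:m(\theta)\leq t\}$. By \cite[Lemma 2]{Mo}, for $t>3$ and $0<s<D(t)$ there is an alphabet $B$ such that $HD(K(B))>s$ and $\sup_{B^{\mathbb Z}}m<t$.

\begin{lemma}\label{l.alphabet}
Let $B_0$ be an alphabet and $0<\alpha<HD(K(B_0))$. There is $C_0$ such that, for all large $Q$, one can find a set $B$ of at least $(2C_0Q)^{2\alpha}$ concatenations of words of $B_0$, all of the same length and with $Q\leq q(w)\leq C_0Q$.
\end{lemma}

\begin{proof}
The minimal concatenations with $q(w)\geq Q$ satisfy $q(w)\leq C_0Q$. They give a cover of $K(B_0)$ by intervals of length at most $Q^{-2}$. Hence, for $\alpha<\alpha'<HD(K(B_0))$ and $Q$ large, there are at least $Q^{2\alpha'}$ of them. They have only $O(\log Q)$ different lengths.
\end{proof}

\section{Sums of Gauss--Cantor sets inside $L$}\label{s.sums}

It suffices to prove Theorem \ref{t.A} for $t_*<a<3.4$, and we fix such a number $a$. We divide the relevant part of the line into four ranges $J$, with the following data.
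$$\begin{array}{c|c|c|c|c}
J&A&\text{forbidden words}&h&\Delta\\\hline
J_1=[3.3,3.6]&2&\text{none}&0.29&0.706\\
J_2=[3.6,3.95]&3&213,\ 312&0.29&0.706\\
J_3=[3.95,4.4]&3&\text{none}&0.29&0.706\\
J_4=[4.4,4.53]&4&14,\ 41,\ 24,\ 42&0.21&0.789
\end{array}$$
In every case $\Delta>HD(E_A)$ and $\Delta+h\leq0.999$.

A word is \emph{admissible} for $J$ if its digits are at most $A$ and it contains no forbidden word. Every $\theta$ with $m(\theta)\in J$ is admissible. Indeed, a digit at least $4$ gives a value $\lambda_j>4+\frac25$, and a digit $4$ next to $1$ or $2$ gives $\lambda_j>4+\frac13+\frac15>4.53$. If all digits are at most $3$, then all complete quotients lie in $[5/4,19/5]$, so the word $213$ gives $\lambda_j\geq3+\frac{43}{62}+\frac5{19}>3.95$.

Fix a range $J$ and a large integer $b$. Let $\theta$ be centered, with $m(\theta)\in J\cap[a,\infty)$, and let $n\geq1$. The \emph{$n$-block} of $\theta$ is $(w^-,\theta_0,w^+)$, where $w^\pm$ is the shortest prefix of $\theta_{\pm1}\theta_{\pm2}\dots$ with $q(w^\pm)^2\geq b^n$. Note that $q(w^\pm)^2\leq25b^n$. The \emph{children} of an $n$-block are the $(n+1)$-blocks of all such sequences having this $n$-block. A block is \emph{rich} if it has more than $b^{0.9992}$ children.

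The goal of this section is the following statement.

\begin{proposition}\label{p.rich}
There is an alphabet $B_0$ with $HD(K(B_0))>1/2$ such that, for every sufficiently large $b$, the following holds for some $\Lambda=\Lambda(b)$. Every block has at most $b^2$ children. For every rich $n$-block $(w^-,\theta_0,w^+)$ there are words $W^\pm$, beginning with $w^\pm$, such that $q(W^\pm)^2\leq\Lambda b^n$ and
$$\theta_0+F_{W^-}(K(B_0))+F_{W^+}(K(B_0))\subset L.$$
\end{proposition}

\subsection{Separated sets of continuations}
A word $\beta$ is \emph{safe after} a word $w$ if, in every sequence of $\{1,\dots,A\}^{\mathbb Z}$ containing $w\beta22$, one has $\lambda_j\leq\min J-0.01$ at all positions $j$ of $\beta$.

A set $Z$ of infinite words is \emph{separated after} $w$ if there are $x,x'\in Z$, a common prefix $u$ of $x$ and $x'$, and a word $\beta$ safe after $wu$, such that every infinite word beginning with $u\beta$ lies strictly between $x$ and $x'$.

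\begin{lemma}\label{l.count}
Let $w$ be a non-empty word, let $H\geq q(w)$, and let $Z$ be a finite set of infinite words such that $wx$ is admissible for all $x\in Z$. Suppose that $q(wu)\leq H$ whenever $u$ is a common prefix of two distinct elements of $Z$. If $Z$ is not separated after $w$, then $\#Z\leq(100H/q(w))^{2h}$.
\end{lemma}

\begin{proof}
The argument uses the table below. The second to last column lists the numbers $q(v)+p(v)/(A+1)$ for $v\in V$, and the last column bounds the sum of their powers of exponent $-2h$.
{\small
$$\begin{array}{c|c|c|c|l|l|c}
J&k&\beta_-&\beta_+&V&&\\\hline
J_1&1&112&221&112,\ 221&6,\ 8&0.66\\
J_2&1&11212&2212&113,\ 11212,\ 23,\ 2212&8,\ 21.75,\ 7.75,\ 21&0.95\\
J_3&1&1133&233&113,\ 23&8,\ 7.75&0.61\\
J_2,J_3&2&21212&&213,\ 21212,\ 21213,\ 3&12,\ 32.75,\ 44.75,\ 3.25&0.99\\
J_4&1&113&23&113,\ 23&7.8,\ 7.6&0.86\\
J_4&2&21311&331&2131,\ 331,\ 34&15,\ 13.8,\ 13.8&0.99\\
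J_4&3&313&&313,\ 43,\ 44&15.8,\ 13.6,\ 17.8&0.95
\end{array}$$}

We first check that the words $\beta_\pm$ are safe after any word, except for $313$, which is safe after any word ending with $3$ or $4$. A digit $1$ always has $\lambda_j<3$. For the other digits:
\begin{itemize}
\item A digit $2$ next to another $2$ has $\lambda_j<2+\frac5{11}+\frac56<3.29$ if $A\leq4$. This settles $J_1$.
\item Any digit $2$ has $\lambda_j\leq2+2\cdot\frac{19}{24}<3.59$ if $A=3$, and $\lambda_j<4$ if $A=4$.
\item For $J_3$, the first $3$ in $113322$ has $\lambda_j<3+\frac9{14}+\frac5{17}<3.94$. The other digits $3$ in $\beta_\pm$ have $\lambda_j<3+\frac12+\frac13$.
\item For $J_4$, a digit $3$ with a neighbor at least $2$ has $\lambda_j<3+\frac12+\frac56<4.39$. The digit $3$ in $2131122$ has $\lambda_j<3+\frac34+\frac35<4.39$.
\end{itemize}
The same bounds show that the one-letter word $2$ is safe for $J_2,J_3,J_4$, and that $3$ is safe for $J_4$.

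Let $Z_u$ be the set of elements of $Z$ beginning with $u$, and suppose that it is non-empty. Two of the digits following $u$ in $Z_u$ cannot differ by $2$ or more, since a one-letter safe word would then separate $Z$. So either a single digit $k$ follows $u$, and we put $V=\{k\}$, or exactly two digits $k,k+1$ do.

In the second case, consider the row of the table corresponding to $J$ and $k$. If $k=3$, then $wu4$ is admissible, so $wu$ ends with $3$ or $4$. Thus $\beta_\pm$ are safe after $wu$. Let $uy\in Z_u$. If $y$ begins with $k$, then it is not smaller than all words beginning with $\beta_-$, because $Z$ is not separated. If $y$ begins with $k+1$ and $\beta_+$ is listed, then $y$ is not larger than all words beginning with $\beta_+$. By the alternating order of continued fractions and by admissibility, $y$ begins with a word of $V$.

Since $r(wu)\geq1/(A+1)$, formula \eqref{e.q} gives in both cases
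$$Z_u\subset\bigcup_{v\in V}Z_{uv},\qquad\sum_{v\in V}q(wuv)^{-2h}\leq q(wu)^{-2h},\qquad q(wuv)\leq100\,q(wu).$$
If $H<q(wu)\leq100H$, then $\#Z_u\leq1\leq(100H/q(wu))^{2h}$. By downward induction on the length of $u$, the bound $\#Z_u\leq(100H/q(wu))^{2h}$ holds whenever $q(wu)\leq100H$. The empty word $u$ gives the lemma.
\end{proof}

\subsection{Good tails}
Since $D(a)>1/2$, there are $a_1\in(3.29,a)$ and an alphabet $B_0$ such that $HD(K(B_0))>1/2$ and $m\leq a_1$ on $B_0^{\mathbb Z}$. The words of $B_0$ use only the digits $1$ and $2$. Fix $0<\eta<0.01$ with $a_1+2\eta\leq a$.

\begin{lemma}\label{l.tails}
There is a word $e$ in $1$ and $2$, beginning with $22$, with the following properties. Call $e\gamma$ a \emph{good tail} if $\gamma\in B_0^{\mathbb N}$, and let $\zeta\in\{1,\dots,4\}^{\mathbb Z}$.
\begin{itemize}
\item[(i)] If $\zeta_{n+1}\zeta_{n+2}\dots$ is a good tail, then $\lambda_j(\zeta)\leq a-\eta$ for all $j>n$.
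\item[(ii)] If both $\zeta$ and $\zeta^T$ end with good tails and $m(\zeta)>a-\eta$, then $m(\zeta)\in L$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $B$ from Lemma \ref{l.alphabet}, with $\alpha>1/2$ and $Q$ large, and extend each of its words to an element of $B_0^{\mathbb N}$. We obtain more than $Q$ infinite words, whose common prefixes $u$ satisfy $q(u)\leq C_0Q$. Lemma \ref{l.count}, applied to $J_1$ and $w=2$, allows only $O(Q^{0.58})$ elements in such a set unless it is separated. So it is separated. Let $x,x',u,\beta$ be as in the definition and put $f=u\beta$.

Let $\omega$ be a left-infinite concatenation of words of $B_0$. At each position of $\omega u$, the value $\lambda_j$ is a monotone function of the tail following $u$. Since $m(\omega x),m(\omega x')\leq a_1$ and $\beta$ is safe, we get $m(\omega f\overline2)\leq a_1$.

The same argument applies to the transposed words. It gives a word $e_0$ such that $m(\overline2e_0\gamma)\leq a_1$ for all $\gamma\in B_0^{\mathbb N}$. Let $e=2_ke_0$, where $2_k$ denotes $k$ digits $2$. At the positions of $2_k$ one has $\lambda_j<3.29$. If $k$ is large, the later values differ by less than $\eta$ from those of $\overline2e_0\gamma$. This proves (i).

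For (ii), write $\zeta=(e\gamma')^TWe\gamma$. Let $\gamma_n$ and $\gamma_n'$ consist of the first $n$ words of $B_0$ in $\gamma$ and $\gamma'$. Let $P_n$ be the periodic sequence with period
$$f^T(e\gamma_n')^TWe\gamma_nf\,2_n.$$
Up to shifts and transposition, every limit of shifts of the $P_n$ is $\zeta$, an element of $B_0^{\mathbb Z}$, a sequence $\omega f\overline2$, or $\overline2$. Moreover, $\zeta$ is such a limit. Since $m(\zeta)>a_1$, it follows that $m(P_n)\to m(\zeta)$. As $L$ is closed, $m(\zeta)\in L$.
\end{proof}

\subsection{Proof of Proposition \ref{p.rich}}
A child of $(w^-,\theta_0,w^+)$ has the form $(w^-v^-,\theta_0,w^+v^+)$ with $q(v^\pm)^2\leq25b$. So there are at most $N_1=Cb^\Delta$ possibilities for each of $v^-$ and $v^+$, where $C$ is absolute. In particular there are at most $b^2$ children when $b$ is large.

Suppose that the block is rich, and choose one centered sequence representing each child. For a sequence $\theta$, put
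$$X(\theta)=[0;\theta_1,\theta_2,\dots],\qquad Y(\theta)=[0;\theta_{-1},\theta_{-2},\dots].$$
A \emph{row} consists of the representatives with a given $v^-$, and a \emph{column} of those with a given $v^+$. None of the words $v^+$ is a prefix of another, so they determine disjoint intervals of values of $X$. The same holds for $v^-$ and $Y$.

Consider a subset of a row, and the set of its right tails after $w^+$. By Lemma \ref{l.count} with $H^2=b^{n+1}$, this set is separated after $w^+$ as soon as it has at least $N_0=\lceil100b^h\rceil$ elements. The same is true for columns and left tails.

Discard from each row the $N_0$ elements with largest $X$, and from each column the $N_0$ elements with largest $Y$. This removes at most $2N_0N_1=O(b^{0.999})$ representatives. For large $b$, some representative $\theta$ therefore remains.

The elements of the row of $\theta$ with larger $X$ have a separated set of right tails. Let $\theta',\theta''$ be two of them, and let $u,\beta$ be words, as in the definition of separation. Put $W^+=w^+u\beta e$. Define $W^-$ in the same way from the column of $\theta$. Since $q(w^+u)^2<b^{n+1}$ and $\beta$ can be taken from the finite list in the proof of Lemma \ref{l.count}, we have $q(W^+)^2\leq\Lambda b^n$, and similarly for $W^-$.

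Given $\gamma,\gamma'\in B_0^{\mathbb N}$, let $\zeta=(W^-\gamma')^T\,\theta_0\,W^+\gamma$, with $\theta_0$ at position $0$. We claim that $\zeta$ is centered. By construction, $X(\zeta)$ lies between $X(\theta')$ and $X(\theta'')$. Likewise, $Y(\zeta)$ lies between the values of $Y$ at two elements of the column of $\theta$ which are above the interval determined by the word $v^-$ of $\theta$. Since $\theta'$ and $\theta''$ have this same word $v^-$,
\begin{equation}\label{e.above}
Y(\zeta)>\max\{Y(\theta'),Y(\theta'')\}.
\end{equation}

Let $j\geq1$ be a position of $w^+u$. On the sequences which agree with $\zeta$ from position $0$ to the end of $w^+u$, we can write $\lambda_j=\lambda_j^+(X)+\lambda_j^-(Y)$, where
$$\lambda_j^+(X)=[\zeta_j;\zeta_{j+1},\dots],\qquad\lambda_j^-(Y)=[0;\zeta_{j-1},\dots,\zeta_1,\zeta_0+Y].$$
These are M\"obius functions, with $|(\lambda_j^+)'|>1$ and $|(\lambda_j^-)'|<1$. Therefore
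$$\lambda_0-\lambda_j=\theta_0+\big(X-\lambda_j^+(X)\big)+\big(Y-\lambda_j^-(Y)\big)$$
is monotone in $X$ and \emph{increasing} in $Y$. It is non-negative at $\theta'$ and at $\theta''$, which are centered. By \eqref{e.above}, it is non-negative at $\zeta$.

At the positions of $\beta$ and of $e\gamma$, safety and Lemma \ref{l.tails}(i) give $\lambda_j(\zeta)\leq m(\theta)-\eta$. On the other hand, $\lambda_0(\zeta)\geq m(\theta)-2b^{-n}>m(\theta)-\eta$ for large $b$. The negative positions are treated symmetrically, and the claim follows.

By Lemma \ref{l.tails}(ii), the number $\lambda_0(\zeta)=\theta_0+F_{W^-}([0;\gamma'])+F_{W^+}([0;\gamma])$ belongs to $L$. \qed

\section{Regularity of the convolutions}\label{s.conv}

We keep the alphabet $B_0$ of Proposition \ref{p.rich}.

\begin{proposition}\label{p.density}
There are a probability measure $\mu$ on $K(B_0)$ and $c_0>0$ with the following property. Let $\Lambda\geq1$ and $\ell>0$, and let $W,W'$ be words such that $\ell q(W)^2$ and $\ell q(W')^2$ belong to $[\Lambda^{-1},\Lambda]$. If $x,y$ are independent with law $\mu$, then the law $\nu$ of $(F_W(x)+F_{W'}(y))/\ell$ has a density $f$, and
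$$\|f(\cdot+\sigma)-f\|_1\leq C(\Lambda)|\sigma|^{c_0}\qquad\text{for all }\sigma\in\mathbb R.$$
\end{proposition}

\subsection{Choice of the measure}
Fix $1/2<\alpha<HD(K(B_0))$. Then fix an integer $k$ and $\varepsilon>0$ such that
$$(k-2)(\alpha-1/2)\geq2,\qquad12k\varepsilon\leq\alpha-1/2.$$
Take $B$ from Lemma \ref{l.alphabet}, with $Q$ so large that $Q_1:=2C_0Q\leq Q^{1+\varepsilon}$. Let $\mu$ be the uniform Bernoulli measure on $K(B)$. In this section, implied constants may depend on these choices and on $\Lambda$.

For $u\in B^n$, formula \eqref{e.q} gives $Q^n\leq q(u)\leq Q_1^n$. So an interval of length at most $Q_1^{-2n}$ meets at most four of the intervals $F_u([0,1])$, $u\in B^n$. The same is true for the transposed words. As $\#B\geq Q_1^{2\alpha}$, we obtain $\mu(I)\lesssim|I|^\alpha$ for all intervals $I$. We also obtain, for $u$ uniform in $B^n$,
\begin{equation}\label{e.frostman}
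\mathbb P([0;u]\in I)+\mathbb P(r(u)\in I)\lesssim|I|^\alpha\qquad\text{if }|I|\geq Q^{-2n}.
\end{equation}

Given a small $\delta>0$, choose an integer $n$ such that the numbers
$$S=Q^{2n},\qquad\rho=S^{-k},\qquad R=\rho/\delta$$
satisfy $R\asymp S^{1/6}$. Thus $\delta\asymp R^{-(6k+1)}$. Let $u=u_1\dots u_k$, where the $u_j$ are independent and uniform in $B^n$. Let $\mu_u$ be the image of $\mu$ under $F_{Wu}/\ell$. By \eqref{e.F}, it lives on an interval of length at most $\rho_u:=1/(\ell q(Wu)^2)$, and
\begin{equation}\label{e.rho}
S^{-k\varepsilon}\rho\lesssim\rho_u\lesssim\rho.
\end{equation}

\subsection{Distribution of the scales}

\begin{lemma}\label{l.scales}
Conditionally on $u_k$, the probability that $\log\rho_u$ belongs to a given interval of length $R^{-3}$ is $O(R^{-3})$.
\end{lemma}

\begin{proof}
By \eqref{e.q},
$$\log q(Wu)=\log q(W)+\sum_{j=1}^k\log q(u_j)+\sum_{j=1}^k\log\big(1+r(Wu_1\dots u_{j-1})[0;u_j]\big).$$
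For $j\geq2$ we may replace $r(Wu_1\dots u_{j-1})$ by $r(u_{j-1})$, with an error at most $1/S$. So, up to an error $O(|\tau|/S)$, the conditional expectation of $q(Wu)^{i\tau}$ equals
$$\E\Big[\prod_{j=1}^{k-1}g_j(u_j)\prod_{j=2}^{k-1}\big(1+r(u_{j-1})[0;u_j]\big)^{i\tau}\Big]$$
for some functions $g_j$ of modulus one.

This is a matrix coefficient of a product of isometries and of $k-2$ copies of the operator on $L^2(B^n)$ with kernel $(1+r(v)[0;v'])^{i\tau}$. By \eqref{e.frostman} and Lemma \ref{l.bilinear}, this operator has norm $O(|\tau|^{1/2-\alpha})$ for $1\leq|\tau|\leq S$. Hence the conditional characteristic function of $\log q(Wu)$ is $O((1+|\tau|)^{-2}+|\tau|/S)$ for $|\tau|\leq S$. Its modulus has integral $O(1)$ over $[-R^3,R^3]$, because $R^6\asymp S$. Esseen's concentration inequality \cite{E} now gives the lemma.
\end{proof}

\begin{lemma}\label{l.fourier}
If $s=|\xi|\rho$ belongs to $[R^{1/2},R^2]$, then $\E|\widehat{\mu_u}(\xi)|^2\lesssim S^{k\varepsilon}s^{-\alpha}+R^{-1}$.
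\end{lemma}

\begin{proof}
Condition on $u_k$, and let
$$g(t)=\Big|\int\exp\Big(\frac{itx}{1+r(u_k)x}\Big)d\mu(x)\Big|^2.$$
This function is $2$-Lipschitz. The bound $\mu(I)\lesssim|I|^\alpha$ gives the usual mean square estimate $\int_0^Tg(t)\,dt\lesssim T^{1-\alpha}$. By \eqref{e.F}, we have $|\widehat{\mu_u}(\xi)|^2=g(|\xi|\rho_u)+O(R^2/S)$.

When $\log\rho_u$ moves in an interval of length $R^{-3}$, the number $g(|\xi|\rho_u)$ changes by $O(R^{-1})$. So Lemma \ref{l.scales} and \eqref{e.rho} give, for some $s_0\asymp sS^{-k\varepsilon}$,
$$\E\,g(|\xi|\rho_u)\lesssim\int_{s_0}^\infty g(t)\frac{dt}t+R^{-1}\lesssim s_0^{-\alpha}+R^{-1}.\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{p.density}}
Let $\varphi$ be a smooth, even, compactly supported probability density. Put $\varphi_\delta=\delta^{-1}\varphi(\cdot/\delta)$ and $\psi_\delta=\varphi_\delta-\varphi_{2\delta}$, so that $|\widehat{\psi_1}(t)|\lesssim\min\{t^2,t^{-2}\}$.

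Let $v$ be an independent copy of $u$, and define $\mu_v'$ using $W'$ in place of $W$. Then $\nu=\E(\mu_u*\mu_v')$. We apply Plancherel's formula and substitute $s=|\xi|\rho$. The ranges $s\leq R^{1/2}$ and $s\geq R^2$ are handled by the bound on $\widehat{\psi_1}$. On the remaining range we use independence and Lemma \ref{l.fourier}. This gives
\begin{align*}
\rho\,\E\|\mu_u*\mu_v'*\psi_\delta\|_2^2
&\lesssim R^{-1}+S^{2k\varepsilon}\int_0^\infty|\widehat{\psi_1}(s/R)|^2s^{-2\alpha}\,ds\\
&\lesssim R^{-1}+R^{12k\varepsilon+1-2\alpha}\lesssim R^{-(\alpha-1/2)}.
\end{align*}
Each function $\mu_u*\mu_v'*\psi_\delta$ is supported on an interval of length $O(\rho)$. By the triangle and Cauchy--Schwarz inequalities,
$$\|\nu*\psi_\delta\|_1\lesssim R^{-(\alpha-1/2)/2}\asymp\delta^{2c_0},\qquad c_0:=\frac{\alpha-1/2}{4(6k+1)}.$$

Summing over dyadic scales, we see that $\nu$ has a density $f$ with $\|f-f*\varphi_\delta\|_1\lesssim\delta^{2c_0}$. Hence $\|f(\cdot+\sigma)-f\|_1\lesssim\delta^{2c_0}+|\sigma|/\delta$. For small $\sigma$ we take $\delta=|\sigma|^{1/2}$; for the other $\sigma$ the required bound is trivial. \qed

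\section{$\Leb(M_\delta\setminus L)=O(\delta^c)$}\label{s.proof}

Fix a large $b$, and let $\Lambda$ be given by Proposition \ref{p.rich}. A $b$-adic interval $I\subset[3,5)$ has \emph{generation} $n$ if $|I|=b^{-n}$. We call it \emph{fat} if $I\cap L$ contains a set
$$\theta_0+F_{W^-}(K(B_0))+F_{W^+}(K(B_0))\quad\text{with}\quad b^{n+1}\leq q(W^\pm)^2\leq\Lambda b^{n+1}.$$

\subsection{Points lying in many fat intervals}

\begin{lemma}\label{l.trials}
There is $z>1$ such that the points of $[3,5)\setminus L$ belonging to at least $N$ fat intervals form a set of measure $O(z^{-N})$.
\end{lemma}

\begin{proof}
Let $I$ be fat, and equip it with normalized Lebesgue measure. Proposition \ref{p.density} provides a function $f\geq0$ on $I$ which has mean one and vanishes outside $L$. Its averages $f_j$ over the $b$-adic intervals of length $b^{-j}|I|$ satisfy
$$\E|f-f_j|\leq C\kappa^{2j},\qquad\kappa=b^{-c_0/2}.$$
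All constants in this proof are independent of $I$.

Choose $j_1$ such that $\E|f-f_j|\leq1/16$ for $j\geq j_1$. For such $j$, the integral of $f_j$ over $\{f_j\geq1/2\}$ is at least $1/2$, so the integral of $f_{j_1}$ over this set is at least $3/8$. Since $f_{j_1}\leq b^{j_1}$, we get
$$\mathbb P(f_j\geq1/2)\geq p:=\tfrac38b^{-j_1}.$$

Let $j_0\geq j_1$ be large, with $\kappa^{j_0}\leq1/4$. Define the stopping time
$$T=\min\{j\geq j_0:f_j<\tfrac14+\kappa^j\}.$$
It is finite almost everywhere on $I\setminus L$, and $\mathbb P(T=j_0)\leq1-p$. If $T=j>j_0$, then $f_{j-1}-f_j>\kappa^{j-1}(1-\kappa)$. By Markov's inequality, $\mathbb P(T=j)\leq C'\kappa^j$, with $C'$ independent of $j_0$. Choosing first $j_0$ large and then $z>1$ close to one, we obtain
\begin{equation}\label{e.trial}
\E\big[z^T\mathbf 1_{\{T<\infty\}}\big]\leq1-p/4.
\end{equation}

We now iterate. Given $t$, let $n_1$ be the first generation at which $t$ lies in a fat interval, and let $T_1$ be the stopping time of that interval at $t$. Let $n_2$ be the first generation, at least $n_1+T_1$, at which $t$ lies in a fat interval, and so on.

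Let $\Omega_i$ be the set where $T_1,\dots,T_i$ are defined and finite. It is a disjoint union of $b$-adic intervals, on each of which $T_1+\dots+T_i$ is constant. Apply \eqref{e.trial} to the maximal fat intervals contained in these. By induction,
$$\int_{\Omega_i}z^{T_1+\dots+T_i}\,dt\leq2(1-p/4)^i.$$
The generation of any fat interval containing $t$ belongs to one of the ranges $[n_i,n_i+T_i)$. Hence almost every $t\notin L$ lying in $N$ fat intervals belongs to some $\Omega_i$ with $T_1+\dots+T_i\geq N$. The set of such points has measure at most $8p^{-1}z^{-N}$.
\end{proof}

\subsection{Proof of Theorem \ref{t.A}}
It suffices to consider $\delta=b^{-n}$ with $n$ large. Since $[c_F,\infty)\subset L$, every $t\in M_\delta\setminus L$ is within $\delta$ of a value $m(\theta)$, where $\theta$ is centered and $m(\theta)\in J\cap[a,\infty)$ for one of the four ranges $J$. Put $\epsilon=10^{-4}$. We distinguish three cases.

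\emph{Case 1: fewer than $\epsilon n$ of the $k$-blocks of $\theta$, $1\leq k<n$, are rich.} There are at most $2^n$ choices for the set of rich levels. A rich block has at most $b^2$ children, and any other block has at most $b^{0.9992}$. So, for large $b$, the number of possible $n$-blocks of $\theta$ is
$$O\big(2^nb^{0.9992n+2\epsilon n}\big)=O\big(b^{0.9995n}\big).$$
Each $n$-block confines $t$ to an interval of length $O(\delta)$. This case contributes measure $O(\delta^{0.0005})$.

\emph{Case 2: at least $\epsilon n/2$ of the first $n$ digits of the fractional part of $t$ in base $b$ belong to $\{0,1,2,b-3,b-2,b-1\}$.} This case contributes measure at most $2\cdot2^n(6/b)^{\epsilon n/2}$, which is $O(2^{-n})$ for large $b$.

\emph{Case 3: neither of the previous cases holds.} Then there are at least $\epsilon n/2$ levels $k$ such that the $k$-block of $\theta$ is rich and the $k$th digit of $t$ is not in the list above. For such a level, the subset of $L$ given by Proposition \ref{p.rich} lies within $2b^{-k}$ of $m(\theta)$, hence within $3b^{-k}$ of $t$. So it is contained in the $b$-adic interval of generation $k-1$ containing $t$, and this interval is fat. By Lemma \ref{l.trials}, this case contributes measure $O(z^{-\epsilon n/2})$.

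All three contributions decay exponentially in $n$. This proves the theorem. \qed

\subsection{Proof of Corollary \ref{c.gaps}}
Consider a gap of $L$ or of $M$ which is contained in $[a,\infty)$ and has length at least $\delta$. Its initial segment of length $\delta$ lies in $M_\delta\setminus L$. So each spectrum has at most $C\delta^{c-1}$ such gaps. In particular, $s_L(I)$ and $s_M(I)$ are smaller than one if $I\subset(t_*,\infty)$.

If $t=\max I<t_1$, then $M\cap I\subset\{1,2\}+K_t+K_t$. This set has upper box dimension at most $2D(t)<1$. The left endpoints of the gaps of length at least $\delta$ are $\delta$-separated, so both exponents are at most $2D(t)$.

Finally, let $t_1$ be an interior point of $I$, and take $t<t_1$ close enough to $t_1$ that $d(t)>d(\min I)$. The part of either spectrum in $[\min I,t]$ is a compact null set of Hausdorff dimension $d(t)$. By Besicovitch and Taylor \cite{BT}, the dimension of a compact null subset of the line is at most the convergence exponent of its gaps. Letting $t\to t_1$ gives $s_L(I)=s_M(I)=1$. \qed

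\subsection{Proof of Corollary \ref{c.density}}
For $\sigma>0$, let $G_n(\sigma)$ be the set of $t\in M\cap[a,\infty)$ such that
$$\Leb\big((t-2^{-n},t+2^{-n})\setminus L\big)\geq\sigma2^{-n}.$$
By Theorem \ref{t.A}, a disjoint family of such intervals has $O(\sigma^{-1}2^{(1-c)n})$ members. Thus $G_n(\sigma)$ is covered by that many intervals of length $2^{2-n}$, and $\limsup_nG_n(\sigma)$ has Hausdorff dimension at most $1-c$. A point of $M\cap[a,\infty)$ which is not a density point of $L$ belongs to this set for some rational $\sigma>0$. \qed

\appendix

\section{A bilinear estimate}\label{a.bilinear}

The next lemma is the elementary bound in the fractal uncertainty principle; compare \cite{BD}. It gives a gain because $\alpha>1/2$.

\begin{lemma}\label{l.bilinear}
Let $0<\alpha<1$ and $|\tau|\geq1$. Let $\sigma,\sigma'$ be probability measures on $[0,1]$ giving mass $O(|I|^\alpha)$ to every interval $I$ of length at least $1/|\tau|$. Then the operator with kernel $(1+xy)^{i\tau}$, from $L^2(\sigma)$ to $L^2(\sigma')$, has norm $O(|\tau|^{1/2-\alpha})$.
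\end{lemma}

\begin{proof}
Let $G(y)=\int(1+xy)^{i\tau}g(x)\,d\sigma(x)$. Cut $[0,1]$ into intervals of length between $1/|\tau|$ and $2/|\tau|$. On each of them, $\sup|G|^2\lesssim|\tau|\int(|G|^2+\tau^{-2}|G'|^2)\,dy$. Hence
$$\int|G|^2d\sigma'\lesssim|\tau|^{1-\alpha}\int\chi\,\big(|G|^2+\tau^{-2}|G'|^2\big)\,dy,$$
where $\chi\geq0$ is smooth, equal to one on $[0,1]$ and supported in $(-1/2,2)$.

Expand the squares. The phase $\tau\log\frac{1+xy}{1+x'y}$ has $y$-derivative $\tau(x-x')/((1+xy)(1+x'y))$. Two integrations by parts bound the last integral by a constant times
$$\iint\frac{|g(x)||g(x')|}{(1+|\tau||x-x'|)^2}\,d\sigma(x)\,d\sigma(x').$$
By Schur's test, this is $O(|\tau|^{-\alpha}\|g\|_{L^2(\sigma)}^2)$.
\end{proof}

\end{document}
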